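\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\defterm}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title[Fields of definition of spectrahedral cones]{On fields of definition of spectrahedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

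\begin{abstract}
We study the fields over which a hyperbolicity cone can be described by a linear matrix inequality.
This is motivated by exact computation in semidefinite programming, where one wants the matrices to have rational entries.

Our first theorem says that the cone of a strictly hyperbolic form, in any number of variables, has such a description over the field generated by the coefficients of the form.
This extends a theorem of Kummer, Naldi and Plaumann on plane curves, and refines a theorem of Kummer and Netzer over the real numbers.
Our second theorem shows that singular forms behave completely differently: every real number field is the unique smallest field over which the cone of some rational hyperbolic form can be described.

The first proof uses positivity of Hermitian polynomials, weak approximation and the transfer of quadratic forms.
The second uses the Galois action on the zeros of a quartic built from a Lorentzian quadratic form on a product of number fields.
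\end{abstract}

\maketitle

\section{Introduction}

Suppose that a convex cone is cut out by a linear matrix inequality, and that it is the hyperbolicity cone of a polynomial with rational coefficients.
Can the matrices be chosen to be rational, and if not, which numbers are needed?
In this paper we show that rational matrices always suffice when the polynomial has no real singularities, and that for singular polynomials any given real number field may be needed.

\subsection{Hyperbolic forms, pencils and spectrahedral cones}

We first fix our terminology.
Throughout, $K$ is a subfield of $\R$, ordered by its inclusion in $\R$.
A \defterm{real number field} is a subfield of $\R$ of finite degree over $\Q$; it need not be totally real.

A non-constant form $h \in \R[x_1,\dotsc,x_n]$ is \defterm{hyperbolic} with respect to $e \in \R^n$ if $h(e) \neq 0$ and, for every $x \in \R^n$, all roots of $t \mapsto h(te-x)$ are real.
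These roots are the \defterm{eigenvalues} of $x$.
The \defterm{hyperbolicity cone} $\Lambda(h,e)$ is the set of points whose eigenvalues are all non-negative.
We call $h$ \defterm{strictly hyperbolic} if, in addition, its gradient does not vanish at any non-zero real zero of~$h$.
Complex singular points are allowed.

A \defterm{pencil} over $K$ is a symmetric matrix $M(x)$ whose entries are linear forms with coefficients in $K$.
It \defterm{describes} the cone $\{x \in \R^n : M(x) \succeq 0\}$.
A cone is \defterm{spectrahedral over $K$} if it is described by a pencil over $K$, of any size.
Nothing is gained by allowing a constant term: if the inequality $M_0+M(x) \succeq 0$ defines a cone, then $M$ describes the same cone.

A \defterm{definite determinantal representation} of $h$ over $K$ is a pencil $M$ over $K$ such that $M(e) \succ 0$ and $\det M$ is a constant multiple of $h$.
If there is one, then $h$ is hyperbolic and $M$ describes $\Lambda(h,e)$.

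\subsection{Rational versus real descriptions}

Every hyperbolic form in three variables has a definite determinantal representation over $\R$, by the theorem of Helton and Vinnikov \cite{HV07} (see also \cite{LPR05}).
In more variables there are hyperbolicity cones which are not spectrahedral \cite{Ope26}.
However, Kummer and Netzer \cite{KN26} proved that the cone of a strictly hyperbolic form is always spectrahedral over~$\R$.

These results concern real matrices.
Kummer, Naldi and Plaumann \cite{KNP19} proved that the cone of a smooth hyperbolic plane curve defined over $\Q$ is spectrahedral over $\Q$.
They also showed that, even for a cubic curve, the rational matrices may have to be larger than the real ones.
Our first main result (section~\ref{sec:strict}) answers the corresponding question in every dimension and over every subfield of $\R$.

\begin{theorem} \label{thm:strict}
Let $h \in K[x_1,\dotsc,x_n]$ be hyperbolic with respect to $e$.
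Suppose that $h$ is strictly hyperbolic, or more generally that each irreducible factor of $h$ in $\R[x_1,\dotsc,x_n]$ is strictly hyperbolic.

Then $\Lambda(h,e)$ is spectrahedral over $K$.
\end{theorem}

The case $K=\R$ is the theorem of Kummer and Netzer.
The existence of a real description does not by itself imply the existence of a description over $K$, as we shall see below.
We therefore construct an open set of descriptions inside a suitable vector space.

Given an irreducible real form $g$ and an integer $D \geq 1$, let $\nu$ be a column vector of monomials which form a basis for the part of degree $D$ of $\R[x_1,\dotsc,x_n]/(g)$.
Let $\cM_D(g)$ be the vector space of real pencils $M$ such that
\begin{equation} \label{eqn:kernel-vector}
M(x)\,\nu(x) \equiv 0 \pmod g.
\end{equation}

\begin{proposition} \label{prop:open}
Let $g$ be an irreducible real form of degree at least $2$, strictly hyperbolic with respect to $e$.

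For every sufficiently large $D$, there is a non-empty open subset of $\cM_D(g)$ all of whose elements describe $\Lambda(g,e)$.
\end{proposition}

The idea of prescribing a kernel vector, so that the conditions on the pencil become linear and their rational solutions are dense, is used for curves in \cite{KNP19}.
To prove Proposition~\ref{prop:open}, we regard a pencil as a family of Hermitian polynomials on the complex hypersurface $g=0$.
We construct such polynomials which are positive near any given point, patch them together, and apply Quillen's theorem \cite{Qui68} to pass from positive values to positive matrices.

\subsection{Cones which require a given number field}

Our second main result (section~\ref{sec:fields}) shows what can happen for singular forms.
It exhibits cones for which we can list all the fields over which a description exists.

\begin{theorem} \label{thm:fields}
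Let $E$ be a real number field.
There exist a form $h$ with rational coefficients and a rational point $e$ such that:
\begin{enumerate}
\item $h$ has a definite determinantal representation over $\R$, and
\item for every subfield $K \subset \R$, the cone $\Lambda(h,e)$ is spectrahedral over $K$ if and only if $[KE:K] \leq 2$.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor:fields}
\leavevmode
\begin{enumerate}
\item For every real number field $L$, there is a hyperbolic form over $\Q$ whose cone is spectrahedral over $K$ if and only if $L \subset K$.
\item There is a hyperbolic form over $\Q$ whose cone is spectrahedral over three distinct cubic fields but not over $\Q$.
Thus a smallest field of definition need not exist.
\end{enumerate}
\end{corollary}

If the cone of a rational hyperbolic form is spectrahedral over $\R$, then it is spectrahedral over some real number field, by the Tarski transfer principle.
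So part~(1) determines exactly which fields occur as smallest fields of definition.

\subsection{Construction of the cones}

Theorem~\ref{thm:fields} is reduced to a statement about quartic forms.
Let $p$ be a quartic form with rational coefficients.
We say that $p$ is a \defterm{sum of squares over $K$} if $p=\sum c_j g_j^2$, where the $c_j$ are positive elements of $K$ and the $g_j$ are quadratic forms over $K$.
We say that $p$ is \defterm{comparable to a sum of squares over $K$} if there are quadratic forms $g_1,\dotsc,g_r$ over $K$ and real constants $c,C>0$ such that
\[ c\,p(w) \leq \sum_j g_j(w)^2 \leq C\,p(w) \quad \text{for all real } w. \]
The first property implies the second.

\begin{proposition} \label{prop:quartic}
Let $E$ be a real number field.
There is a quartic form $p$ over $\Q$, in $2[E:\Q]+2$ variables, such that for every subfield $K \subset \R$:
\begin{enumerate}
\item if $[KE:K] \leq 2$, then $p$ is a sum of squares over $K$;
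\item if $[KE:K] \geq 3$, then $p$ is not comparable to a sum of squares over $K$.
\end{enumerate}
\end{proposition}

\begin{proposition} \label{prop:cone}
Let $p$ be a quartic form over $\Q$ which is a sum of squares over~$\R$.
There exist a form $h$ over $\Q$ and a rational point $e$ such that $h$ has a definite determinantal representation over $\R$ and, for every subfield $K \subset \R$:
\begin{enumerate}
\item if $p$ is a sum of squares over $K$, then $\Lambda(h,e)$ is spectrahedral over $K$;
\item if $\Lambda(h,e)$ is spectrahedral over $K$, then $p$ is comparable to a sum of squares over $K$.
\end{enumerate}
\end{proposition}

Scheiderer \cite{Sch16} gave the first rational forms which are sums of squares over $\R$ but not over $\Q$.
The proof of Proposition~\ref{prop:quartic} uses his observation that the summands must vanish at all Galois conjugates of the real zeros.
The shape of the cone in Proposition~\ref{prop:cone}, and the method of recovering a biquadratic form from the kernels of an arbitrary pencil, are adapted from the counterexample to the generalized Lax conjecture in \cite{Ope26}.
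We give all the arguments in full, keeping track of the field of coefficients.

\subsection{Powers of hyperbolic forms and remaining questions}

One can ask the same questions about definite determinantal representations of powers of $h$.
In section~\ref{sec:example} we show that these fail to descend from $\R$ to $\Q$ already for a quartic in four variables, the equation of Fresnel's wave surface.

We obtain no bound for the size of the matrices in Theorem~\ref{thm:strict}.
Nor do we decide whether that theorem extends to all forms which are smooth along the boundary of the cone but have real singular points elsewhere.

\section{Background: Pencils and Positivity}

This section contains the standard facts used later.
We write $\partial_y$ for the derivative in the direction $y$, and $z \cdot z' = \sum z_i z_i'$ for the standard bilinear form on $\C^n$, so that $\abs{z}^2 = z \cdot \bar z$.

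\subsection{Hyperbolicity cones and pencils}

Let $h$ be hyperbolic with respect to $e$ and let $\Lambda=\Lambda(h,e)$.
By G{\aa}rding's theorem \cite{Gar59}, $\Lambda$ is a closed convex cone.
Its interior consists of the points with positive eigenvalues, and $h$ is hyperbolic with respect to each interior point, with the same cone.
Every $x \in \R^n$ can be written as $y+te$ with $y \in \partial\Lambda$, where $t$ is the least eigenvalue of $x$.
The factors of $h$ in $\R[x_1,\dotsc,x_n]$ are hyperbolic, and $\Lambda$ is the intersection of their cones.

\begin{lemma} \label{lem:boundary}
\leavevmode
\begin{enumerate}
\item A pencil $M$ with $M(e) \succ 0$ describes $\Lambda$ if and only if $M(y)$ is positive semidefinite and singular for every $y \in \partial\Lambda$.
In this case the interior of $\Lambda$ is $\{x : M(x) \succ 0\}$.
\item If $\Lambda$ is spectrahedral over $K$, then it is described by a pencil $M$ over $K$ with $M(e) \succ 0$.
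\end{enumerate}
\end{lemma}

\begin{proof}
For $y \in \partial\Lambda$, let $\mu(y)$ be the least eigenvalue of $M(e)^{-1}M(y)$.
Then $M(y+te) \succeq 0$ if and only if $t \geq -\mu(y)$, while $y+te \in \Lambda$ if and only if $t \geq 0$.
This and the corresponding strict inequalities prove (1).

If $M$ describes $\Lambda$, then $M(e) \pm M(x) \succeq 0$ for all small $x$.
Hence $\ker M(e)$ is the common kernel of all the $M(x)$, and so is defined over $K$.
Restricting $M$ to a complement defined over $K$ proves (2).
\end{proof}

\subsection{Positive Hermitian matrices}

The next lemma is known as Finsler's lemma.

\begin{lemma} \label{lem:finsler}
Let $A$ and $B$ be continuous families of Hermitian matrices on a compact space, with $B \succeq 0$.
If $A$ is positive definite on $\ker B$ at every point, then $A+tB$ is everywhere positive definite for all large $t$.
\end{lemma}

\begin{proof}
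On the compact space of pairs consisting of a point and a unit vector $v$, the open sets $\{v^*(A+tB)v>0\}$ increase with $t$ and form a cover.
\end{proof}

We also need the matrix version of a theorem of Quillen \cite{Qui68}; see also Catlin and D'Angelo \cite{CD97}.
We recall the proof, which is the same as in the scalar case.

\begin{lemma} \label{lem:quillen}
Let $A(z,\bar z)=\sum_{\abs\alpha=\abs\beta=m} A_{\alpha\beta} z^\alpha \bar z^\beta$ be an $r \times r$ matrix which is Hermitian and positive definite for all non-zero $z \in \C^n$.

For all large $N$, the block matrix formed by the coefficients of $z^\kappa \bar z^\gamma$ in $\abs{z}^{2N}A(z,\bar z)$ is positive definite.
\end{lemma}

\begin{proof}
Give the $\C^r$-valued polynomials the inner product defined by the measure $d\mu=\pi^{-n}e^{-\abs{z}^2}dz$, for which $\partial/\partial z_i$ is adjoint to multiplication by $z_i$.
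On forms of degree $k=N+m$, consider the operators
\[ T=\sum A_{\alpha\beta} z^\alpha \partial^\beta, \qquad T'=\sum A_{\alpha\beta} \partial^\beta z^\alpha. \]
The block matrix in the lemma is $N!$ times the matrix of the Hermitian form $\langle Tf,f\rangle$ with respect to the monomials $z^\gamma/\gamma!$.
For some $c>0$ independent of $k$, we have
\[ \langle T'f,f\rangle = \int f^*Af \,d\mu \geq c\int \abs{z}^{2m}\abs{f}^2 \,d\mu \geq c\,k^m \norm{f}^2. \]
By the commutation relations, $T'-T$ is a fixed combination of operators $z^\alpha\partial^\beta$ with $\abs\alpha=\abs\beta<m$.
It therefore has norm $O(k^{m-1})$, and $T$ is positive definite for large~$k$.
\end{proof}

\section{An Example of Failure of Descent} \label{sec:example}

Before proving the main theorems, we illustrate the effect of real singular points in a simpler setting.

Let $\varepsilon$ be a positive definite symmetric $3 \times 3$ matrix over $\Q$ whose characteristic polynomial is irreducible over $\Q$.
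For instance, the matrix with rows $(2,1,0)$, $(1,2,1)$, $(0,1,1)$ has characteristic polynomial $s^3-5s^2+6s-1$.
For $x \in \R^3$, put
\begin{gather*}
q(x)=\Tr(\varepsilon)\abs{x}^2-x^T\varepsilon x, \qquad r(x)=x^T\adj(\varepsilon)x, \\
f(t,x)=t^4-q(x)t^2+\abs{x}^2r(x).
\end{gather*}
The surface $f=0$ is Fresnel's wave surface.
We take $e=(1,0,0,0)$.

\begin{proposition}
The form $f^4$ has a definite determinantal representation over~$\R$.
No power of $f$ has a definite determinantal representation over $\Q$.
\end{proposition}

\begin{proof}
Let $a_1<a_2<a_3$ be the eigenvalues of $\varepsilon$, and let $\xi_1,\xi_2,\xi_3$ be the coordinates of $x$ in a corresponding orthonormal eigenbasis.
Writing $\{i,j,k\}=\{1,2,3\}$, we have $q=\sum_i(a_j+a_k)\xi_i^2$ and $r=\sum_i a_ja_k\xi_i^2$.
It follows that
\[ q=a_2\abs{x}^2+r/a_2+\mu^2\xi_2^2, \quad \text{where } \mu^2=(a_2-a_1)(a_3-a_2)/a_2>0. \]
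Multiplication by pure quaternions gives real $4 \times 4$ matrices $U$ and $W$, linear in $x$, with $UU^T=a_2\abs{x}^2I$ and $WW^T=(r/a_2)I$.
Put
\[ B=\begin{pmatrix} U & \mu\xi_2 I \\ 0 & W \end{pmatrix}. \]
Then
\[ \det\begin{pmatrix} tI & B \\ B^T & tI \end{pmatrix} = \det(t^2I-BB^T) = f^4, \]
which proves the first assertion.

Suppose that a power of $f$ has a definite determinantal representation $tS-S'(x)$ over $\Q$, and put $A=S^{-1}S'$.
For real $x$, the matrix $A(x)$ is diagonalizable and its eigenvalues are the roots of $f(t,x)$.

Put $d_1=a_3-a_2$, $d_2=a_1-a_3$ and $d_3=a_2-a_1$.
Let $Y_j$ be the pair of points in the projective plane defined by
\[ \xi_j=0, \qquad d_i\xi_i^2=d_k\xi_k^2. \]
The points of $Y_2$ are real, and at these points $f=(t^2-q/2)^2$.
Hence the entries of $A^2-(q/2)I$, which are rational quadratic forms, vanish on $Y_2$.

The automorphisms of $\C$ permute the $a_i$ transitively and permute the $\xi_i$ in the same way up to sign.
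So these quadratic forms vanish on $Y_1$ and $Y_3$ as well.
In the coordinates $\sqrt{d_i}\,\xi_i$, the six points are $(1,\pm1,0)$, $(1,0,\pm1)$ and $(0,1,\pm1)$, and no conic contains them.
Therefore $A^2=(q/2)I$ identically.
This is impossible, because at $\xi=(0,1,0)$ the matrix $A^2$ has the distinct eigenvalues $a_1$ and $a_3$.
\end{proof}

\section{Descriptions of Strictly Hyperbolic Cones} \label{sec:strict}

In this section we deduce Theorem~\ref{thm:strict} from Proposition~\ref{prop:open}, and then prove the proposition.

\subsection{Proof that Proposition~\ref{prop:open} implies Theorem~\ref{thm:strict}}

We may move $e$ inside the interior of the cone, so assume that $e \in \Q^n$.
The real factors of a strictly hyperbolic form are strictly hyperbolic, so it suffices to use the more general hypothesis.

Let $g$ be an irreducible real factor of $h$, scaled so that $g(e)=1$.
Then $g$ is irreducible over $\C$.
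Otherwise it would be a product of two complex conjugate forms, so $n \geq 2$ and all its real zeros would be singular; but a hyperbolic form in at least two variables has non-zero real zeros.
Thus all the complex irreducible factors of $h$, scaled in this way, are real and strictly hyperbolic.

Let $K'$ be the finite extension of $K$ generated by the coefficients of $g$.
For each $K$-embedding $\sigma \colon K' \to \C$, the form $g^\sigma$ is one of these factors.
Hence $\sigma(K') \subset \R$ and
\begin{equation} \label{eqn:split}
K' \otimes_K \R \cong \prod_\sigma \R.
\end{equation}

We claim that there is a pencil $M$ over $K'$ such that $M^\sigma$ describes $\Lambda(g^\sigma,e)$ for every $\sigma$.
If $g$ is linear, take $M=(g)$.
Otherwise choose $D$ so large that Proposition~\ref{prop:open} applies to all the $g^\sigma$.
We can use the same vector of monomials $\nu$ for each of them.
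Let $\cM$ be the space of pencils over $K'$ satisfying \eqref{eqn:kernel-vector}.
Since \eqref{eqn:kernel-vector} is a system of linear equations over $K'$, the isomorphism \eqref{eqn:split} gives
\[ \cM \otimes_K \R \cong \prod_\sigma \cM_D(g^\sigma). \]
As $K$ is dense in $\R$, the space $\cM$ is dense in this product.
It therefore meets the product of the open sets given by Proposition~\ref{prop:open}.
This proves the claim.

Let $(\omega_i)$ be a $K$-basis of $K'$.
The block matrix
\[ \bigl(\Tr_{K'/K}(\omega_i\omega_j M)\bigr)_{i,j} \]
is a pencil over $K$.
Using the invertible real matrix $(\sigma(\omega_i))_{\sigma,i}$, we see that it is congruent over $\R$ to $\bigoplus_\sigma M^\sigma$.
So it describes $\bigcap_\sigma \Lambda(g^\sigma,e)$.
The direct sum of these pencils, over all the factors $g$, describes $\Lambda(h,e)$.

\subsection{Lines and tangent planes}

For the rest of this section, $g$ is as in Proposition~\ref{prop:open}, $d=\deg g$ and $\Lambda=\Lambda(g,e)$.
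A hyperbolic form in at most two variables is a product of linear forms, so $n \geq 3$.
Let $V \subset \C^n$ be the zero set of $g$, let $[V]$ be the corresponding compact subset of projective space, and let $\Sigma$ be the set of unit vectors in $\partial\Lambda$.

The following lemma contains the geometric properties which we need.
Part~(3) expresses the positive curvature of the boundary; compare \cite{NS15}.

\begin{lemma} \label{lem:geometry}
We have $\Lambda \cap -\Lambda=\{0\}$, and $\partial_e g(z) \neq 0$ for every non-zero real $z \in V$.
For such $z$, put $\phi_y(z)=\partial_y g(z)/\partial_e g(z)$.
\begin{enumerate}
\item If $y \in \Lambda$ is not a multiple of $z$, then $\phi_y(z)>0$.
\item If $[z] \in [V]$ is not real, then there is a real linear form which vanishes at $z$ and is positive on $\Lambda-\{0\}$.
\item If $y \in \Sigma$, then $\phi_y$, as a function on the manifold of real points of $[V]$, vanishes at $[y]$ and has positive definite Hessian there.
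\end{enumerate}
\end{lemma}

\begin{proof}
We use two observations.

First, if a real plane (a subspace of dimension $2$) contains a non-zero point $y \in \Lambda$, then the restriction of $g$ to this plane is zero or a product of real linear forms.
This holds by hyperbolicity if $y$ is an interior point, and in general by taking a limit.

Secondly, let $F(s,t)$ be a real polynomial with $F(0,0)=0$, $\partial_sF(0,0) \neq 0$ and $F(0,t) \not\equiv 0$.
If $F(s,\cdot)$ has only real roots for all small real $s$, then $t=0$ is a simple root of $F(0,\cdot)$.
Indeed, let $m$ be its multiplicity.
After a real analytic change of the coordinate $t$, the curve $F=0$ is given near the origin by $s=\pm t^m$.
If $m \geq 2$, this equation has non-real solutions for at least one sign of $s$.

Let $z \in V$ be real and non-zero, let $y \in \Lambda$, and choose a real $a$ with $\partial_a g(z) \neq 0$.
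Applying the observations to $g(z+sa+ty)$, we obtain
\begin{equation} \label{eqn:simple}
g(z+ty) \not\equiv 0 \quad \Longrightarrow \quad \partial_y g(z) \neq 0.
\end{equation}
In particular $\partial_e g(z) \neq 0$, so $0$ is a simple eigenvalue of $z$.
Since $d \geq 2$, it follows that $\Lambda \cap -\Lambda=\{0\}$.

Next, $V$ contains no real plane through a non-zero point $y \in \Lambda$.
On such a plane, every non-zero point would have exactly one zero eigenvalue.
So the number of negative eigenvalues would be constant away from the origin.
But this number is $0$ at $y$ and $d-1$ at $-y$.

Together with \eqref{eqn:simple}, this shows that $\phi_y(z) \neq 0$ in the situation of (1).
The linear function $y \mapsto \phi_y(z)$ thus has no zero in the interior of $\Lambda$, and it equals $1$ at $e$.
This proves (1).

In the situation of (2), let $\Pi$ be the plane spanned by the real and imaginary parts of $z$.
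If $\Pi$ contained a non-zero point of $\Lambda$, then $g|_\Pi$ would be a non-zero product of real linear forms, and could not vanish at $z$.
So $\Pi$ is disjoint from the convex hull of the unit vectors in $\Lambda$, which is a compact subset of $\Lambda-\{0\}$.
Separating these two sets proves (2).

For (3), we have $\phi_y(y)=0$ by Euler's identity, and $\phi_y \geq 0$ by (1).
It is therefore enough to find, in each tangent direction at $[y]$, a curve along which $\phi_y$ vanishes to order exactly $2$.
Let $a$ be a real vector, independent of $y$, with $\partial_a g(y)=0$.
Applying the observations to $F(s,t)=g(y+t(a+se))/t$ gives $\partial_a^2 g(y) \neq 0$.
Hence $V$ contains a curve
\[ z(t)=y+ta+\psi(t)e, \qquad \psi(t)=\kappa t^2+O(t^3), \quad \kappa \neq 0. \]
The differential of $g$ at $z(t)$ vanishes on $z(t)$ and on $z'(t)$, and hence on $z(t)-tz'(t)=y+(\psi-t\psi')e$.
Therefore $\phi_y(z(t))=t\psi'-\psi=\kappa t^2+O(t^3)$.
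\end{proof}

\subsection{Local calculations}

By a \defterm{kernel} of degree $D$ we mean a real polynomial $P(y;z,z')$ which is linear in $y$, homogeneous of degree $D$ in each of $z$ and $z'$, symmetric in $z$ and $z'$, and satisfies
\begin{equation} \label{eqn:kernel}
P(z;z,z')=0 \quad \text{for all } z,z' \in V.
\end{equation}
Modulo $g(z)$ and $g(z')$, we can write $P=\nu(z')^TM(y)\nu(z)$ for a unique pencil $M$.
By the Nullstellensatz, the vectors $\nu(z')$ with $z' \in V$ span the space of column vectors, and \eqref{eqn:kernel} is equivalent to $M \in \cM_D(g)$.

If $y$ is real, then $P(y;z,\bar z)$ is real and is unchanged when $z$ is replaced by $\bar z$.
For unit vectors $z$, it depends only on $y$ and $[z]$.
We say that $P$ is \defterm{positive} on a subset $U \subset [V]$ if there is $c>0$ such that
\[ P(y;z,\bar z) \geq c\,\abs{y \wedge z}^2 \quad \text{for all } y \in \Sigma \text{ and all unit vectors } z \text{ with } [z] \in U. \]

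\begin{lemma} \label{lem:local}
\leavevmode
\begin{enumerate}
\item For every kernel $P$, there is a constant $C$ such that $\abs{P(y;z,\bar z)} \leq C\abs{y \wedge z}^2$ for all $y \in \Sigma$ and all unit vectors $z \in V$.
\item Every point of $[V]$ has a neighbourhood on which some kernel is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_0 \in \Sigma$.
Since $V$ is smooth at $y_0$, there is a holomorphic chart $\gamma$ from a polydisc in $\C^{n-2}$ to $\{z \in V : y_0 \cdot z=1\}$ which commutes with complex conjugation and satisfies $\gamma(0)=y_0$.
The function $P(\gamma(r);\gamma(s),\gamma(s'))$ vanishes when $s=r$ and when $s'=r$.
Integrating its mixed second derivatives, we can write
\begin{equation} \label{eqn:factor}
P(\gamma(r);\gamma(s),\gamma(s'))=(s-r)^T H(r,s,s')\,(s'-r),
\end{equation}
where $H$ is continuous and $H(0,0,0)$ is real and symmetric.
Near the origin, $\abs{s-r}$ and $\abs{\gamma(r) \wedge \gamma(s)}$ are bounded by constant multiples of each other.
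Taking $r$ real and $s'=\bar s$ proves the bound in (1) near $(y_0,[y_0])$.
Near the other points of $\Sigma \times [V]$ the bound is clear, so (1) follows by compactness.

We prove (2) at a point $[z_0]$, with $\abs{z_0}=1$, in two cases.

\subsubsection*{Case 1: $[z_0]$ is not real}
Let $\ell$ be the linear form given by Lemma~\ref{lem:geometry}(2).
Choose a real alternating bilinear form $\eta$ with $\eta(z_0,\bar z_0) \neq 0$; this number is purely imaginary.
Then
\[ P(y;z,z')=-\bigl(\ell(y)\eta(z,z')+\ell(z)\eta(z',y)+\ell(z')\eta(y,z)\bigr)\,\eta(z,z') \]
is a kernel, because the expression in brackets is alternating in $y,z,z'$.
We have $P(y;z_0,\bar z_0)=\abs{\eta(z_0,\bar z_0)}^2\ell(y)$, which is positive on the compact set $\Sigma$.
So $P$ is positive near $[z_0]$.

\subsubsection*{Case 2: $z_0$ is real}
Put $\lambda(z)=z_0 \cdot z$, $w=\lambda(z')z$ and $w'=\lambda(z)z'$.
Define
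\begin{align*}
G(y) &= \int_0^1 (\partial_y g)\bigl(tw+(1-t)w'\bigr)\,dt, \\
P(y;z,z') &= \lambda(z)\lambda(z')G(y)-\tfrac12\lambda(y)G(w+w').
\end{align*}
Then $P$ is symmetric, of degree $d$ in each of $z$ and $z'$, and
\[ P(z;z,z')=\tfrac12\lambda(z)G(w-w')=\tfrac12\lambda(z)\bigl(g(w)-g(w')\bigr). \]
So $P$ is a kernel.
We have $P(e;z_0,z_0)=\partial_e g(z_0) \neq 0$.
Changing the sign of $P$ if necessary, we assume that $P(e;z_0,z_0)>0$.

Any kernel satisfies $P(z'-z;z,z')=0$ on $V \times V$.
Letting $z'$ tend to a non-zero real point $z \in V$, we see that $P(\,\cdot\,;z,z)$ vanishes on the tangent hyperplane at $z$.
Hence
\begin{equation} \label{eqn:diagonal}
P(y;z,z)=P(e;z,z)\,\phi_y(z).
\end{equation}
By Lemma~\ref{lem:geometry}(1), $P(y;z_0,z_0)>0$ for every $y \in \Sigma$ other than $\pm z_0$.
If $y_0=\pm z_0$ lies in $\Sigma$, then \eqref{eqn:diagonal} and Lemma~\ref{lem:geometry}(3) show that the matrix $H(0,0,0)$ in \eqref{eqn:factor} is positive definite.
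Thus the required lower bound holds near $(y,[z_0])$ for every $y \in \Sigma$.
Since $\Sigma$ is compact, $P$ is positive near $[z_0]$.
\end{proof}

\subsection{Global arguments}

We now patch the local kernels, and then pass from values to matrices.

\begin{lemma} \label{lem:global}
There is a kernel of degree at least $d$ which is positive on $[V]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(2), there are a finite open cover $(U_i)$ of $[V]$ and kernels $P_i$ which are positive on $U_i$.
We may enlarge the $U_i$ so that they are stable under complex conjugation.
Multiplying by powers of $z \cdot z'$, we may assume that the $P_i$ have the same degree and that it is at least $d$.
Let $(\chi_i)$ be a continuous partition of unity subordinate to $(U_i)$ and invariant under complex conjugation.
For some $c>0$,
\[ \sum_i \chi_i([z])\,P_i(y;z,\bar z) \geq c\,\abs{y \wedge z}^2 \quad \text{for all } y \in \Sigma \text{ and unit vectors } z \in V. \]

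The functions $z_j\bar z_k$ of a unit vector $z$ separate the points of projective space.
By the Stone--Weierstrass theorem, each $\chi_i$ can be uniformly approximated by a real-valued function $Q_i(z,\bar z)$, where $Q_i(z,z')$ is homogeneous of the same degree in $z$ and in $z'$.
We can take this degree to be independent of $i$.
Because $\chi_i$ is invariant under conjugation, we may replace $Q_i$ by $\frac12(Q_i(z,z')+Q_i(z',z))$, which is symmetric and has real coefficients.

Then $\sum Q_iP_i$ is a kernel.
By Lemma~\ref{lem:local}(1), it is positive on $[V]$ if the approximations are close enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Let $P$ be as in Lemma~\ref{lem:global}, of degree $D_0$.
For $N \geq 0$, let $M_N \in \cM_{D_0+N}(g)$ be the pencil associated with $(z \cdot z')^NP$.
Fix $y \in \Sigma$.
We first show that, for some $N$,
\begin{equation} \label{eqn:corank}
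M_N(y) \text{ is positive semidefinite, with kernel } \R\nu(y).
\end{equation}
Equivalently, we want $(z \cdot z')^NP(y;z,z')$ to be equal on $V \times V$ to $\sum_k f_k(z)f_k(z')$, where the $f_k$ are real and span, modulo $g$, the forms of degree $D_0+N$ vanishing at~$y$.

Let $\ell(z)$ be the column vector of coordinates of $z$ along a real orthonormal basis of $y^\perp$, so that $\abs{\ell(z)}=\abs{y \wedge z}$.
Its entries generate the ideal of forms vanishing at $y$.
Since $M_0(y)\nu(y)=0$, on $V \times V$ we have
\[ P(y;z,z')=\ell(z')^TA(z,z')\,\ell(z), \]
where $A$ is a real polynomial matrix of degree $D_0-1$ in each argument and $A(z,z')^T=A(z',z)$.
We can also write $g=b^T\ell$ for a vector $b$ of real forms of degree $d-1$.
Put
\[ B(z,z')=(z \cdot z')^{D_0-d}\,b(z')b(z)^T+(z \cdot z')^{D_0-2}\Bigl(\bigl(\ell(z) \cdot \ell(z')\bigr)I-\ell(z)\ell(z')^T\Bigr). \]
Then $\ell(z')^TB(z,z')\ell(z)$ vanishes on $V \times V$.
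For every unit vector $z \in \C^n$,
\[ v^*B(z,\bar z)v=\abs{b(z) \cdot v}^2+\abs{\ell(z) \wedge v}^2 \geq 0. \]

We check that $A(z,\bar z)$ is positive definite on the kernel of $B(z,\bar z)$.
If $z \notin V$, this kernel is zero.
If $z \in V$ and $[z] \neq [y]$, it is spanned by $\ell(z)$, and the assertion is that $P(y;z,\bar z)>0$.
If $[z]=[y]$, it is $\{v : b(y) \cdot v=0\}$, which is the image under $\ell$ of the tangent space of $V$ at $y$.
Every unit vector $v$ in this space is a limit of vectors $\ell(z)/\abs{\ell(z)}$, with $z$ a unit vector in $V$ tending to $y$.
So the positivity of $P$ gives $v^*A(y,y)v \geq c>0$.

By Lemma~\ref{lem:finsler}, $(A+tB)(z,\bar z)$ is positive definite on the unit sphere for some real~$t$.
By Lemma~\ref{lem:quillen}, the coefficient matrix of $(z \cdot z')^N(A+tB)$ is positive definite for large $N$, and it is real.
The products of the entries of $\ell$ with the monomials of degree $D_0+N-1$ span the forms of degree $D_0+N$ vanishing at $y$.
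This proves \eqref{eqn:corank}.

If \eqref{eqn:corank} holds for $N$, then it holds for $N+1$, as we see by replacing the $f_k$ by the $z_if_k$.
It is also an open condition on $y \in \Sigma$, because $\nu(y)$ is always a non-zero vector in the kernel of $M_N(y)$.
By compactness, for all large $N$ it holds for every $y \in \Sigma$.
For the same reasons, the pencils $M \in \cM_{D_0+N}(g)$ which satisfy \eqref{eqn:corank} for every $y \in \Sigma$ form an open set.

Let $M$ be such a pencil.
Intersecting $\Lambda$ with a plane through $e$, we can write $e$ as a positive combination of two independent vectors $y_1,y_2 \in \Sigma$.
The vectors $\nu(y_1)$ and $\nu(y_2)$ are independent, so $M(e) \succ 0$.
By Lemma~\ref{lem:boundary}, $M$ describes $\Lambda$.
\end{proof}

\section{Cones with Prescribed Fields of Definition} \label{sec:fields}

We now turn to Theorem~\ref{thm:fields}.
After deducing it and its corollary from Propositions~\ref{prop:quartic} and~\ref{prop:cone}, we construct the quartic and then the cone.

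\subsection{Proof that Propositions~\ref{prop:quartic} and~\ref{prop:cone} imply Theorem~\ref{thm:fields}}

Let $p$ be the quartic given by Proposition~\ref{prop:quartic}.
It is a sum of squares over $\R$, by the case $K=\R$, so we can apply Proposition~\ref{prop:cone} to obtain $h$ and $e$.
The first parts of the two propositions show that $\Lambda(h,e)$ is spectrahedral over $K$ if $[KE:K] \leq 2$.
The second parts show that otherwise it is not.

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
For (1), use weak approximation to choose a positive $\alpha \in L$ which is negative under every real embedding of $L$ other than the inclusion.
Put $E=L(\sqrt\alpha)$.
Every real embedding of $E$ restricts to the inclusion on $L$.

If $L \subset K$, then $[KE:K] \leq 2$.
Conversely, if $[KE:K] \leq 2$, then $KE$ is a Galois extension of $K$ contained in $\R$.
Each element of its Galois group induces a real embedding of $E$, and so fixes $L$ pointwise.
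Hence $L \subset K$.

For (2), let $E$ be generated by a root of $s^3-4s+1$.
This polynomial is irreducible with discriminant $229$, so its roots are real and generate three distinct cubic fields.
We have $[KE:K] \leq 2$ if and only if $K$ contains one of these fields.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:quartic}}

Let $A=E \times \Q$ and let $\Omega$ be the set of ring homomorphisms $A \to \C$.
It contains at least two real homomorphisms, namely the projections $\iota \colon A \to E \subset \R$ and $\rho \colon A \to \Q$.
We identify $A \otimes \C$ with $\C^\Omega$, and write $u_\sigma$ for the coordinates of an element $u$.
The real points are those satisfying $u_{\bar\sigma}=\overline{u_\sigma}$.

\subsubsection*{Construction of the quartic}
A symmetric tensor $\delta \in A \otimes_\Q A$ is a symmetric bilinear form on the dual of $A$, with matrix $(\delta_{\sigma\tau})$ in the basis $\Omega$ of the complexified dual.
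The condition that all $\delta_{\sigma\sigma}$ vanish says that $\delta$ is in the kernel of the multiplication map $A \otimes A \to A$.
So the space of symmetric matrices with zero diagonal is defined over $\Q$.

This space contains the real point given by
\[ \delta_{\sigma\tau}=\begin{cases} -1 & \text{if } \sigma \neq \tau \text{ and both are real}, \\ \phantom{-}1 & \text{if } \sigma \neq \tau \text{ and } \tau=\bar\sigma, \\ \phantom{-}0 & \text{otherwise.} \end{cases} \]
The corresponding real bilinear form is non-degenerate with exactly one negative eigenvalue.
Indeed, if $r \geq 2$ elements of $\Omega$ are real, their block has eigenvalues $1,\dotsc,1,1-r$, while each complex pair contributes a positive definite plane.
Approximating this real point by a rational point, we obtain $\delta \in A \otimes A$ such that:
\begin{enumerate}
\item[(a)] $\delta_{\sigma\tau}=0$ if and only if $\sigma=\tau$;
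\item[(b)] $\delta_{\sigma\tau}<0$ if $\sigma$ and $\tau$ are real and distinct;
\item[(c)] $\delta$ is non-degenerate with exactly one negative eigenvalue.
\end{enumerate}

Let $q$ be the rational quadratic form on $A$ dual to $\delta$.
Its matrix in the coordinates $u_\sigma$ is the inverse of $(\delta_{\sigma\tau})$.
Choose $\theta \in A^\times$ such that $\theta_\iota<0$ and $\theta_\sigma>0$ for all real $\sigma \neq \iota$.
For $w=(\xi,\xi') \in A^2$, define
\[ u(w)=\theta(\xi^2+\xi'^2), \qquad p(w)=q(u(w)). \]
Thus $p$ is a rational quartic form in $2[E:\Q]+2$ variables.
We write $w_\sigma=(\xi_\sigma,\xi'_\sigma) \in \C^2$, so that $u_\sigma=\theta_\sigma\, w_\sigma \cdot w_\sigma$.

Let $K \subset \R$, and let $O \subset \Omega$ be the orbit of $\iota$ under $\mathrm{Aut}(\C/K)$.
It has $[KE:K]$ elements.

\subsubsection*{Case 1: $[KE:K] \leq 2$}
There is a real $\tau \neq \iota$ such that $\{\iota,\tau\}$ is stable under $\mathrm{Aut}(\C/K)$.
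If $O=\{\iota\}$, we take $\tau=\rho$.
Otherwise $KE=K(\sqrt a)$ for a positive $a \in K$, and we take the other element of $O$.

By (a), $\iota$ and $\tau$ span a hyperbolic plane for $\delta$.
By (c), its orthogonal complement is positive definite.
Hence
\[ q(u)=\frac{2}{\delta_{\iota\tau}}u_\iota u_\tau+q'(u), \]
where $q'$ is positive semidefinite.
The first term is invariant under $\mathrm{Aut}(\C/K)$, so $q'$ is defined over $K$.
Diagonalizing $q'$ over $K$ shows that $q'(u(w))$ is a sum of squares over $K$.

The first term contributes
\[ \frac{2\theta_\iota\theta_\tau}{\delta_{\iota\tau}}\Bigl((w_\iota \cdot w_\tau)^2+\det(w_\iota,w_\tau)^2\Bigr). \]
The constant lies in $K$, and is positive by (b) and the choice of $\theta$.
The quadratic form $w_\iota \cdot w_\tau$ is defined over $K$.
The form $\det(w_\iota,w_\tau)$ is defined over $K$ if $O=\{\iota\}$, and otherwise it is $\sqrt a$ times a form over $K$.
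So $p$ is a sum of squares over $K$.

\subsubsection*{Case 2: $[KE:K] \geq 3$}
For $\tau \in \Omega$, let $\delta^\tau \in \C^\Omega$ be the column $(\delta_{\sigma\tau})_\sigma$.
Since $q$ is dual to $\delta$ and $\delta_{\tau\tau}=0$, we have
\begin{equation} \label{eqn:expand}
q(-\delta^\tau+u)=-2u_\tau+q(u) \quad \text{for all } u \in \C^\Omega.
\end{equation}
Consider the affine variety
\[ Y_\tau=\{w : w_\tau=0, \ u(w)=-\delta^\tau\}. \]
By \eqref{eqn:expand}, $p$ vanishes on $Y_\tau$.
This variety is the product, over $\sigma \neq \tau$, of the conics
\[ w_\sigma \cdot w_\sigma=-\delta_{\sigma\tau}/\theta_\sigma. \]
By (a), each of these conics is smooth and irreducible and spans $\C^2$.
The group $\mathrm{Aut}(\C/K)$ permutes the varieties $Y_\tau$ as it permutes $\Omega$.

The variety $Y_\iota$ is defined over $\R$.
It has a real point $w^0$, because $-\delta_{\sigma\iota}/\theta_\sigma>0$ for every real $\sigma \neq \iota$.
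Since $Y_\iota$ is smooth and irreducible, its real points are Zariski dense.

Suppose that $cp \leq \sum g_j^2 \leq Cp$, with quadratic forms $g_j$ over $K$ and $c>0$.
Each $g_j$ vanishes at the real points of $Y_\iota$, hence on $Y_\iota$, and hence on $Y_\tau$ for every $\tau \in O$.

Fix $\sigma \neq \iota$, and let $\beta(w_\iota,w_\sigma)$ be the part of $g_j$ which is bilinear in $w_\iota$ and $w_\sigma$.
Because $O$ has at least three elements, we can choose $\tau \in O$ different from $\iota$ and~$\sigma$.
The variety $Y_\tau$ is stable under changing the sign of $w_\iota$, and under changing the sign of $w_\sigma$.
Since $\beta$ is the part of $g_j$ which is odd under both changes, it vanishes on $Y_\tau$.
The two conics involved span $\C^2$, so $\beta=0$.

Let $w^t$ be the real point obtained from $w^0$ by replacing $w^0_\iota=0$ with $(t,0)$.
We have just shown that $g_j$ has no terms of degree $1$ in $w_\iota$.
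So $g_j(w^t)=O(t^2)$, and therefore $p(w^t)=O(t^4)$.
But \eqref{eqn:expand} gives
\[ p(w^t)=-2\theta_\iota t^2+O(t^4). \]
This contradiction completes the proof of Proposition~\ref{prop:quartic}.

\subsection{The cone attached to a quartic}

Let $p$ be as in Proposition~\ref{prop:cone}, in $m$ variables.
We first replace $p$ by a biquadratic form, that is, a polynomial which is a quadratic form in each of two vector variables.

\begin{lemma} \label{lem:biquadratic}
There is a rational biquadratic form $b(y,w)$ on $\R^m \times \R^m$ such that $b(w,w)=p(w)$, with the following property.
Whenever $p$ is a sum of squares over $K$, we have $b=\sum c_j\beta_j^2$ for some positive $c_j \in K$ and bilinear forms $\beta_j$ over $K$.
\end{lemma}

\begin{proof}
Take $b(y,w)=\frac1{12}\partial_y^2p(w)+N\abs{y \wedge w}^2$, for an integer $N$ to be chosen.
Euler's identity gives $b(w,w)=p(w)$.

Suppose that $p=\sum c_jg_j^2$ over $K$, and write $g_j(y,w)$ for the symmetric bilinear form with $g_j(w,w)=g_j(w)$.
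Then
\[ \tfrac1{12}\partial_y^2p(w)=\sum c_j\,g_j(y,w)^2+\tfrac13\sum c_j\bigl(g_j(y)g_j(w)-g_j(y,w)^2\bigr). \]
The last term is $\Gamma(y \wedge w)$, where $\Gamma=\frac13\sum c_j\bigwedge^2g_j$ is a quadratic form over $K$ on $\bigwedge^2\R^m$.
Its operator norm is at most $\frac13\sum c_j\norm{g_j}^2$.
All norms on the space of quadratic forms are equivalent, so this is at most a constant, depending only on $m$, times the integral of $p$ over the unit sphere.
We can therefore choose $N$, independently of $K$ and of the decomposition, so that $\Gamma+N\abs{\,\cdot\,}^2$ is positive definite.
Diagonalizing this form over $K$ finishes the proof.
\end{proof}

Write vectors in $\R^{m+1}$ as $u=(u_0,u')$ with $u' \in \R^m$, and put
\[ [u,v]=v_0u'-u_0v' \in \R^m. \]
For $y \in \R^m$, let $\Phi_y$ be the linear endomorphism of the space $\Sym_{m+1}(\R)$ of symmetric matrices determined by
\begin{equation} \label{eqn:phi}
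u^T\Phi_y(vv^T)\,u=b(y,[u,v]).
\end{equation}
Its coefficients are rational quadratic forms in $y$.

Given a decomposition $b=\sum_{j=1}^k c_j\beta_j^2$ as in Lemma~\ref{lem:biquadratic}, define matrices $B_j(y)$ by $v^TB_j(y)u=\beta_j(y,[u,v])$.
Then $\Phi_y(T)=\sum c_jB_j(y)^TTB_j(y)$.
In particular, taking $K=\R$, we see that $\Phi_y$ preserves positive semidefiniteness.
Consider the following pencil in the variables $(X,Z,y) \in \Sym_{m+1}(\R)^2 \times \R^m$:
\begin{equation} \label{eqn:pencil}
\begin{pmatrix}
c_1^{-1}X & & & B_1(y) \\
& \ddots & & \vdots \\
& & c_k^{-1}X & B_k(y) \\
B_1(y)^T & \cdots & B_k(y)^T & Z
\end{pmatrix}.
\end{equation}
It is positive definite at $e=(I,I,0)$.
By taking a Schur complement, we see that it is positive definite exactly when
\begin{equation} \label{eqn:interior}
X \succ 0 \quad \text{and} \quad Z \succ \Phi_y(X^{-1}).
\end{equation}
So it describes the closure $\Lambda$ of the set \eqref{eqn:interior}, and this set is the interior of $\Lambda$.
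The cone $\Lambda$ does not depend on the decomposition of $b$.

Now fix a real decomposition with all $c_j=1$, and let $h$ be the determinant of \eqref{eqn:pencil}.
Then $\Lambda=\Lambda(h,e)$, and the formula
\[ h=\det(X)^k\det\bigl(Z-\Phi_y(X^{-1})\bigr) \]
shows that $h$ has rational coefficients.
If $p$ is a sum of squares over $K$, then Lemma~\ref{lem:biquadratic} gives a pencil \eqref{eqn:pencil} over $K$.
This proves everything in Proposition~\ref{prop:cone} except part~(2).

\subsection{Recovering the quartic from a pencil}

Suppose that $\Lambda$ is spectrahedral over $K$.
We first put the pencil in block form, and then read off $b$ from its kernels.

\begin{lemma} \label{lem:block}
The cone $\Lambda$ is described by a pencil over $K$ of the form
\[ \begin{pmatrix} F(X) & C(y) \\ C(y)^T & G(Z) \end{pmatrix}, \qquad F(I) \succ 0, \quad G(I) \succ 0. \]
\end{lemma}

\begin{proof}
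By Lemma~\ref{lem:boundary}, $\Lambda$ is described by a pencil $M=F'(X)+G'(Z)+C'(y)$ over $K$ with $M(e) \succ 0$.
The cone contains $(X,Z,0)$ whenever $X,Z \succeq 0$.
So $F'$ and $G'$ preserve positive semidefiniteness, and $\ker F'(I)$ is contained in the kernel of every $F'(X)$.
Choose a basis over $K$ in two blocks, the second of which is a basis of $\ker F'(I)$.
Then $F'_{11}$ is the only non-zero block of $F'$, and both $F'_{11}(I)$ and $G'_{22}(I)$ are positive definite.

By \eqref{eqn:interior}, $\Lambda$ is invariant under $(X,Z,y) \mapsto (s^2X,s^{-2}Z,y)$ for all $s>0$.
For small $y$ it contains $(I,I,\pm y)$, so $s^{-2}G'_{22}(I) \pm C'_{22}(y) \succeq 0$ for every $s$.
Hence $C'_{22}=0$.

Multiplying $M(s^2X,s^{-2}Z,y)$ on both sides by $\diag(s^{-1}I,sI)$ gives
\[ \begin{pmatrix} F'_{11}(X)+s^{-2}C'_{11}(y)+s^{-4}G'_{11}(Z) & C'_{12}(y)+s^{-2}G'_{12}(Z) \\ C'_{21}(y)+s^{-2}G'_{21}(Z) & G'_{22}(Z) \end{pmatrix}. \]
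For each $s$, this pencil is positive semidefinite and singular on $\partial\Lambda$.
The same is true of its limit as $s \to \infty$.
The limit is defined over $K$, has the required form and is positive definite at $e$.
By Lemma~\ref{lem:boundary}, it describes $\Lambda$.
\end{proof}

Give the two blocks the Euclidean norms defined by $F(I)$ and $G(I)$, and regard $C(y)$ as a bilinear form on their product.
For non-zero $u,v \in \R^{m+1}$, put
\[ P(v)=\ker F(\abs{v}^2I-vv^T), \qquad R(u)=\ker G(\abs{u}^2I-uu^T). \]

\begin{lemma} \label{lem:norm}
The operator norm of the restriction of $C(y)$ to $P(v) \times R(u)$ is
\[ \frac{\sqrt{b(y,[u,v])}}{\abs{u}\,\abs{v}}. \]
\end{lemma}

\begin{proof}
We may assume that $u$ and $v$ are unit vectors.
Both quantities are homogeneous of degree $1$ in $y$, so it suffices to show that one is less than $1$ if and only if the other is.
For $t \geq 0$, put
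\[ X_t=I+t(I-vv^T), \qquad Z_t=I+t(I-uu^T). \]
We show that both conditions are equivalent to $(X_t,Z_t,y)$ being in the interior of $\Lambda$ for some $t$.

The value of the pencil of Lemma~\ref{lem:block} at this point is
\[ \begin{pmatrix} F(I) & C(y) \\ C(y)^T & G(I) \end{pmatrix}+t\begin{pmatrix} F(I-vv^T) & 0 \\ 0 & G(I-uu^T) \end{pmatrix}. \]
The second matrix is positive semidefinite with kernel $P(v) \oplus R(u)$.
By Lemma~\ref{lem:finsler}, the sum is positive definite for some $t$ if and only if the first matrix is positive definite on this kernel.
This says that the operator norm is less than $1$.

On the other hand, $X_t^{-1}=vv^T+(1+t)^{-1}(I-vv^T)$.
If \eqref{eqn:interior} holds at $(X_t,Z_t,y)$, then $Z_t \succ \Phi_y(vv^T)$.
Evaluating at $u$ and using \eqref{eqn:phi} gives $b(y,[u,v])<1$.
Conversely, if $b(y,[u,v])<1$, then Lemma~\ref{lem:finsler} gives $t_0$ with $Z_{t_0} \succ \Phi_y(vv^T)$.
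Since $X_t^{-1} \to vv^T$, we have $Z_t \succeq Z_{t_0} \succ \Phi_y(X_t^{-1})$ for large $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}(2)]
The rank of $G(\abs{u}^2I-uu^T)$ is maximal on a non-empty Zariski open set of vectors $u$, and this set is stable under scaling.
So it contains a rational vector $v$ with $v_0=1$.
By Cramer's rule, there are vectors $r_1(u),\dotsc,r_l(u)$ of rational functions over $K$, regular at $v$, which form a basis of $R(u)$ for all $u$ near $v$.
Choose also a basis $(a_i)$ of $P(v)$ defined over $K$.

For $w \in \R^m$ near $0$, put $u=v+(0,w)$, so that $[u,v]=w$.
Define
\[ f_{ij}(w)=a_i^T\,C(w)\,r_j(v+(0,w)). \]
These are rational functions over $K$, regular at $0$.
The basis $(r_j(u))$ varies continuously, so near $w=0$ the sum $\sum f_{ij}(w)^2$ is bounded above and below by positive constant multiples of the square of the operator norm of $C(w)$ on $P(v) \times R(u)$.
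By Lemma~\ref{lem:norm} and the identity $b(w,w)=p(w)$, there are constants $c',c''>0$ such that
\[ c'p(w) \leq \sum_{i,j} f_{ij}(w)^2 \leq c''p(w) \quad \text{for all } w \text{ near } 0. \]

The upper bound shows that $f_{ij}(w)=O(\abs{w}^2)$.
Let $g_{ij}$ be the term of degree $2$ in the Taylor series of $f_{ij}$; it is a quadratic form over $K$.
Replacing $w$ by $tw$, dividing by $t^4$ and letting $t \to 0$, we obtain
\[ c'p(w) \leq \sum_{i,j} g_{ij}(w)^2 \leq c''p(w) \quad \text{for all } w \in \R^m. \]
Thus $p$ is comparable to a sum of squares over $K$.
\end{proof}

\end{document}
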